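\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{A short proof of David's prolongation theorem on quaternionic-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract:} L.~David found a connection whose parallel sections correspond to the conformal-Killing $2$-forms with values in $S^2H\oplus S^2E$ on a quaternionic-K\"ahler manifold of dimension $4n\geq 8$. She proved that it is flat exactly when the quaternionic-Weyl tensor vanishes. We give a short proof of this theorem. Apart from the standard decomposition of the curvature tensor, it needs only the Ricci and first Bianchi identities and linear algebra in one tangent space.

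\section{Introduction}

Let $(M^m,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$. A $2$-form $\psi$ on $M$ is conformal-Killing if
\begin{equation}\label{ck}
\nabla_Z\psi=\frac13\, i_Zd\psi+\frac{1}{m-1}\,\delta\psi\wedge Z,\quad\forall Z\in TM,
\end{equation}
and Killing if, in addition, $\delta\psi=0$. On a general manifold this equation was prolonged by Semmelmann \cite{sem} and by Gover and \v{S}ilhan \cite{gs}. On compact quaternionic-K\"ahler manifolds of dimension $4n\geq8$, Killing $2$-forms are parallel \cite{ms}, and non-parallel conformal-Killing $2$-forms occur only on $\mathbb HP^n$ \cite{dp}. For the recent classification on compact symmetric spaces, see \cite{ms2}.

Without assuming compactness, David \cite{david} prolonged (\ref{ck}) for compatible $2$-forms, that is, sections of $S^2H\oplus S^2E$, and determined when the prolongation is flat. Hers is the only earlier proof that we know. It first derives the twistor equation for the $S^2H$-part of $\psi$ by a series of traces, and then finds $d\psi$ as in \cite{dp}. To place $\nabla\delta\psi$ in $S^2H\oplus S^2E$, it uses the fact that $\delta\psi$ is Killing on an Einstein manifold \cite{tach}, a Weitzenb\"ock formula, and the action of its curvature term on $\Lambda^2(M)$. Further traces give $\nabla\delta\psi$, and the curvature of the prolongation is computed summand by summand.

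The proof below needs neither the twistor equation, nor the Killing property, nor a Weitzenb\"ock formula. It rests on two observations. First, the passage from (\ref{ck}) to the first equation of the prolonged system is a pointwise fact about $3$-forms. Second, one equivariant tensor $B$ describes both this equation and the curvature of $\mathbb HP^n$. Its equivariance removes all the scalar curvature terms at once, and a single contraction then determines $\nabla\delta\psi$.

Section \ref{prel} fixes the conventions and contains the linear algebra. In Section \ref{main} we state David's theorem (see Theorem \ref{thm}) and prove it. Section \ref{cons} records some immediate consequences, including facts that were inputs to the original proof.

\section{Quaternionic-K\"ahler preliminaries}\label{prel}

\subsection{Conventions and curvature}

From now on $(M,g)$ is a connected quaternionic-K\"ahler manifold of dimension $4n\geq8$, with parallel quaternionic bundle $Q\subset\mathrm{End}(TM)$. We write $\{J_1,J_2,J_3=J_1J_2\}$ for a local admissible basis of $Q$, $\omega_i=g(J_i\cdot,\cdot)$ for its K\"ahler forms, and $\{e_k\}$ for a local orthonormal frame. Sums over $i$ run from $1$ to $3$, and sums over $k$ from $1$ to $4n$.

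Vectors are identified with $1$-forms, and $2$-forms with skew-symmetric endomorphisms by $a(Y,Z)=g(aY,Z)$. Thus
$$
i_Za=aZ,\qquad (Y\wedge Z)V=g(Y,V)Z-g(Z,V)Y,\qquad \omega_i=J_i .
$$
All bundles are real: $S^2H$ is $Q$, and $S^2E$ consists of the skew-symmetric endomorphisms commuting with $Q$. They are parallel and mutually orthogonal, and their fibers are the two commuting ideals $\mathfrak{sp}(1)$ and $\mathfrak{sp}(n)$ of
$$
\hh:=S^2H\oplus S^2E .
$$
A compatible $2$-form is a section of $\hh$.

The only result we quote is the following decomposition of the curvature $R_{Y,Z}=[\nabla_Y,\nabla_Z]-\nabla_{[Y,Z]}$, which defines the objects in the theorem (see \cite{alek}, \cite{sal}):
\begin{equation}\label{curv}
R_{Y,Z}=-\frac\nu4\Big(Y\wedge Z+\sum_iJ_iY\wedge J_iZ+2\sum_i\omega_i(Y,Z)\omega_i\Big)+W_{Y,Z}.
\end{equation}
The reduced scalar curvature $\nu$ is constant. The quaternionic-Weyl tensor $W=W^Q$ has the symmetries of a Riemannian curvature tensor, including the first Bianchi identity. It takes values in $S^2E$ and satisfies $\sum_kW_{Y,e_k}e_k=0$. By pair symmetry, $W_{J_iY,J_iZ}=W_{Y,Z}$. We let $W$ act on $2$-forms by $W(Y\wedge Z)=W_{Y,Z}$, so that $W(a)=\frac12\sum_kW_{e_k,ae_k}$ and $W(\omega_i)=0$.

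\subsection{The tensor $B$}

For $Y,Z\in TM$, set
\begin{equation}\label{B}
B(Y,Z):=\Big(Y\wedge Z+\sum_iJ_iY\wedge J_iZ\Big)-\sum_i\omega_i(Y,Z)\omega_i\ \in\hh .
\end{equation}
The expression in parentheses is the $S^2E$-part, and the remaining term is the $S^2H$-part. Expanding the interior product shows that
\begin{equation}\label{beta}
B(Y,Z)=Y\wedge Z-i_Z\beta_Y,\qquad\text{where}\quad \beta_Y:=\sum_iJ_iY\wedge\omega_i .
\end{equation}
Since $\beta_Y$ is a $3$-form, it follows that
\begin{equation}\label{trB}
\sum_kB(Y,e_k)e_k=(1-4n)Y .
\end{equation}
The tensor $B$ is skew-symmetric in $Y,Z$ and does not depend on the admissible basis. Hence it is parallel and $\mathrm{Sp}(1)\mathrm{Sp}(n)$-equivariant. In infinitesimal form, equivariance reads
\begin{equation}\label{equiv}
[a,B(Y,Z)]=B(aY,Z)-B(aZ,Y),\quad\forall a\in\hh .
\end{equation}

Define a parallel endomorphism of $\hh$ by
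$$
\rho(a):=\frac\nu4\big(a^{S^2E}-2a^{S^2H}\big).
$$
Then (\ref{curv}) says that
\begin{equation}\label{RB}
R_{Y,Z}=W_{Y,Z}-\rho(B(Y,Z)).
\end{equation}
As $\rho$ is a scalar on each of two commuting ideals, $[a,\rho(b)]=[\rho(a),b]$. Therefore
\begin{equation}\label{key}
[R_{Y,Z},a]=[W_{Y,Z},a]+[\rho(a),B(Y,Z)],\quad\forall a\in\hh .
\end{equation}
For $\mathbb HP^n$, relations (\ref{equiv}) and (\ref{key}) amount to the familiar Jacobi identity of the symmetric pair $\mathfrak{sp}(n+1)=\hh\oplus\mathbb H^n$.

\subsection{A lemma on $3$-forms}

The next lemma is a special case of the theorem on skew-symmetric prolongations of Nagy \cite{nagy} and of Olmos and Reggiani \cite{or}. We prove it directly. The closing sign argument is classical, and is also used in Lemma 5 of \cite{dp}.

\begin{lem}\label{three}
If $\tau$ is a $3$-form such that $\tau_V:=i_V\tau$ belongs to $\hh$ for every $V$, then $\tau=0$.
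\end{lem}

\begin{proof}
Let $\mathbb HU$ denote the span of $U,J_1U,J_2U,J_3U$. Since $\tau_UU=0$ and $[\hh,Q]\subset Q$, the vector $\tau_UJ_1U=[\tau_U,J_1]U$ lies in $\mathbb HU$. Hence
\begin{equation}\label{perp}
\tau_V(U,J_1U)=\tau(U,J_1U,V)=0\quad\text{whenever }V\perp\mathbb HU .
\end{equation}
Fix $V$ and write $\tau_V=u+\sum_ia_i\omega_i$, with $u\in S^2E$. Because $n\geq2$, there is a unit vector $U$ with $V\perp\mathbb HU$. We have $u(J_2U,J_3U)=-u(U,J_1U)$, so (\ref{perp}), applied to $U$ and to $J_2U$, gives
$$
2a_1=\tau_V(U,J_1U)+\tau_V(J_2U,J_3U)=0 .
$$
Permuting the $J_i$ cyclically gives $a_2=a_3=0$. Thus every $\tau_V$ commutes with $J:=J_1$. This means that moving $J$ from one argument of $\tau$ to another changes the sign, so
$$
\tau(JU,V,Z)=-\tau(U,JV,Z)=\tau(U,V,JZ)=-\tau(JU,V,Z)
$$
for all $U,V,Z$, and $\tau=0$.
\end{proof}

\section{The prolongation theorem}\label{main}

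A prolongation of a linear differential operator is a connection whose space of parallel sections is isomorphic to the kernel of the operator.

\begin{thm}[David \cite{david}]\label{thm}
On a quaternionic-K\"ahler manifold $(M,g)$ of dimension $4n\geq8$, consider the connection $\mathcal D$ on $S^2H\oplus S^2E\oplus TM$ with components
\begin{align*}
\mathcal D_Z(\psi,X)^{\hh}&=\nabla_Z\psi-\frac1{4n-1}\Big(X\wedge Z+\sum_iJ_iX\wedge J_iZ-\sum_i\omega_i(X,Z)\omega_i\Big),\\
\mathcal D_Z(\psi,X)^{TM}&=\nabla_ZX-\frac{4n-1}4\,i_Z\Big(\nu\psi^{S^2E}-2\nu\psi^{S^2H}+\frac1{n+1}W(\psi)\Big).
\end{align*}
The map $\psi\mapsto(\psi,\delta\psi)$ is an isomorphism from the space of compatible conformal-Killing $2$-forms onto the space of $\mathcal D$-parallel sections. The connection $\mathcal D$ is flat if and only if $W=0$.
\end{thm}

We use $\xi:=X/(4n-1)$ in place of $X$. The connection then becomes
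\begin{equation}\label{D}
\mathcal D_Z(\psi,\xi)=\big(\nabla_Z\psi-B(\xi,Z),\ \nabla_Z\xi-\Phi(\psi)Z\big),\qquad \Phi:=\rho+\frac{W}{4(n+1)} .
\end{equation}
The proof has the same three stages as in \cite{david}. Proposition \ref{first} identifies the vanishing of the first component of (\ref{D}) with the conformal-Killing equation. Proposition \ref{second} shows that the second component then vanishes too. Proposition \ref{third} gives the curvature.

\begin{prop}\label{first}
A section $\psi$ of $\hh$ is conformal-Killing if and only if there is a vector field $\xi$ with
\begin{equation}\label{eq}
\nabla_Z\psi=B(\xi,Z),\quad\forall Z\in TM.
\end{equation}
In this case $\delta\psi=(4n-1)\xi$.
\end{prop}

\begin{proof}
Let $\psi$ be conformal-Killing and put $\xi:=\delta\psi/(4n-1)$. By (\ref{ck}) and (\ref{beta}),
$$
\nabla_Z\psi-B(\xi,Z)=i_Z\Big(\frac13d\psi+\beta_\xi\Big).
$$
The left side lies in $\hh$ for every $Z$, so it vanishes by Lemma \ref{three}.

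Conversely, (\ref{eq}) implies $\delta\psi=-\sum_k(\nabla_{e_k}\psi)e_k=(4n-1)\xi$ by (\ref{trB}), and $d\psi=\sum_ke_k\wedge\nabla_{e_k}\psi=-3\beta_\xi$ by (\ref{beta}). With these values, (\ref{eq}) is (\ref{ck}).
\end{proof}

\begin{prop}\label{second}
If a section $(\psi,\xi)$ of $\hh\oplus TM$ satisfies (\ref{eq}), then $\nabla_Z\xi=\Phi(\psi)Z$ for all $Z$.
\end{prop}

\begin{proof}
Define an endomorphism $C$ of $TM$ by $CZ:=\nabla_Z\xi-\rho(\psi)Z$. We must show that $4(n+1)C=W(\psi)$. Since $B$ is parallel, the Ricci identity for (\ref{eq}) is
$$
[R_{Y,Z},\psi]=B(\nabla_Y\xi,Z)-B(\nabla_Z\xi,Y).
$$
By (\ref{key}), and (\ref{equiv}) with $a=\rho(\psi)$, the terms containing $\rho$ cancel and we are left with
\begin{equation}\label{WC}
[W_{Y,Z},\psi]=B(CY,Z)-B(CZ,Y).
\end{equation}

The left side has no $S^2H$-part, so $\omega_i(CY,Z)=\omega_i(CZ,Y)$. In terms of $c(Y,Z):=g(CY,Z)$, and with $Z$ replaced by $J_iZ$, this reads
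$$
c(Y,Z)=-c(J_iZ,J_iY).
$$
Using it for $i=2,1,3$ in turn, we get
$$
c(Y,Z)=-c(J_2Z,J_2Y)=c(J_3Y,J_3Z)=-c(Z,Y).
$$
So $c$ is skew-symmetric, and hence also $J_i$-invariant. That is, $C\in S^2E$. By (\ref{equiv}), relation (\ref{WC}) now becomes
\begin{equation}\label{WC2}
[W_{Y,Z},\psi]=[C,B(Y,Z)].
\end{equation}

Put $Z=e_k$, apply both sides to $e_k$ and sum over $k$. On the left we obtain $\sum_kW_{Y,e_k}\psi e_k$, because $W$ is Ricci-flat. This equals $-W(\psi)Y$: the Bianchi identity and the skew-symmetry of $\psi$ give
$$
2W(\psi)Y=-\sum_k\big(W_{\psi e_k,Y}e_k+W_{Y,e_k}\psi e_k\big)=-2\sum_kW_{Y,e_k}\psi e_k .
$$
For the right side, note that $\sum_kg(e_k,Ce_k)=\sum_kg(J_ie_k,Ce_k)=0$, since $C\in S^2E$. The three terms of (\ref{B}) therefore give
$$
\sum_kB(Y,e_k)Ce_k=-CY-\sum_iJ_iCJ_iY-\sum_iJ_iCJ_iY=5CY .
$$
Together with (\ref{trB}), this shows that the right side of (\ref{WC2}) contracts to $(1-4n)CY-5CY=-4(n+1)CY$. Thus $4(n+1)C=W(\psi)$.
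\end{proof}

The last step is modeled on the usual computation for Kostant's connection \cite{kos}, which prolongs the Killing equation for vector fields.

\begin{prop}\label{third}
The curvature of the connection (\ref{D}) is given by
\begin{align*}
R^{\mathcal D}_{Y,Z}(\psi,\xi)^{\hh}&=[W_{Y,Z},\psi]-\frac1{4(n+1)}[W(\psi),B(Y,Z)],\\
R^{\mathcal D}_{Y,Z}(\psi,\xi)^{TM}&=\frac{n+2}{n+1}W_{Y,Z}\xi+\frac{(\nabla_ZW)(\psi)Y-(\nabla_YW)(\psi)Z}{4(n+1)} .
\end{align*}
\end{prop}

\begin{proof}
Write $\mathcal D=\nabla-\Theta$, where $\Theta_Z(\psi,\xi)=(B(\xi,Z),\Phi(\psi)Z)$. Then
$$
R^{\mathcal D}_{Y,Z}=R_{Y,Z}+[\Theta_Y,\Theta_Z]+(\nabla_Z\Theta)_Y-(\nabla_Y\Theta)_Z .
$$
As $B$ and $\rho$ are parallel, the last two terms contribute exactly the stated $\nabla W$ terms. By (\ref{equiv}), the $\hh$-component of the first two is
$$
[R_{Y,Z},\psi]+B(\Phi(\psi)Z,Y)-B(\Phi(\psi)Y,Z)=[R_{Y,Z},\psi]-[\Phi(\psi),B(Y,Z)],
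$$
and (\ref{key}) gives the first formula. Their $TM$-component is
$$
R_{Y,Z}\xi+K_{\xi,Z}Y-K_{\xi,Y}Z,\qquad\text{where}\quad K_{Y,Z}:=\Phi(B(Y,Z)).
$$
From (\ref{RB}) and $W(B(Y,Z))=4W_{Y,Z}$ we have $K=\frac{n+2}{n+1}W-R$. So $K$ satisfies the first Bianchi identity, and the $TM$-component equals $(R+K)_{Y,Z}\xi=\frac{n+2}{n+1}W_{Y,Z}\xi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Propositions \ref{first} and \ref{second}, a section $(\psi,X)$ is $\mathcal D$-parallel if and only if $\psi$ is conformal-Killing and $X=\delta\psi$. By Proposition \ref{third}, $W=0$ implies $R^{\mathcal D}=0$. The converse follows from $R^{\mathcal D}_{Y,Z}(0,\xi)=\big(0,\frac{n+2}{n+1}W_{Y,Z}\xi\big)$.
\end{proof}

\section{Consequences}\label{cons}

The following statements are known (see \cite{david}). In the original proof, the first is needed before the prolongation can be carried out. Here it is a by-product.

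\begin{cor}
i) If $\psi$ is a compatible conformal-Killing $2$-form, then $X=\delta\psi$ is a Killing vector field and $\nabla X$ is a section of $S^2H\oplus S^2E$. If $X=0$, then $\psi$ is parallel.

ii) The space of compatible conformal-Killing $2$-forms has dimension at most $(n+1)(2n+3)$. Equality forces $W=0$. It holds whenever $W=0$ and $M$ is simply connected, in particular on $\mathbb HP^n$.
\end{cor}

\begin{proof}
By Proposition \ref{second}, $\nabla X=(4n-1)\Phi(\psi)$ lies in $\hh$, and so is skew-symmetric. If $X=0$, then $\nabla\psi=0$ by (\ref{eq}). This proves i). Part ii) follows from Theorem \ref{thm}, since $\hh\oplus TM$ has rank $3+n(2n+1)+4n=(n+1)(2n+3)$.
\end{proof}

\end{document}
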